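\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Combinatorial ideals via periodic matrices]
{Counting combinatorial ideals for affine $\mathfrak{sl}_n$
via periodic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Baur and Mazorchuk for the number
of equivalence classes of combinatorial ideals in the standard Borel
subalgebra of affine $\mathfrak{sl}_n$. Each such ideal is described by
one monotone periodic function, and the formula is obtained by cutting this
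function in two. The same description leads directly to the closed form
of the answer.
\end{abstract}
\maketitle

\section{Introduction and description of the results}\label{s1}

Let $n\geq 2$ and let $\mathfrak{b}$ be the Borel subalgebra of upper
triangular matrices in $\mathfrak{sl}_n(\mathbb{C})$. An ideal of
$\mathfrak{b}$ which consists of nilpotent matrices is spanned by the matrix
units lying above a staircase, so such ideals are counted by the Catalan
numbers. For refinements of this fact and for other types we refer to
\cite{AKOP,CP}.

Baur and Mazorchuk \cite{BM} found an affine version of this problem. Let
$\hat{\mathfrak{g}}=\hat{\mathfrak{n}}_-\oplus\hat{\mathfrak{h}}\oplus
\hat{\mathfrak{n}}_+$ be the standard triangular decomposition of
$\hat{\mathfrak{g}}=\hat{\mathfrak{sl}}_n$, put
$\hat{\mathfrak{b}}=\hat{\mathfrak{h}}\oplus\hat{\mathfrak{n}}_+$, and write
$\delta$ for the smallest positive imaginary root. An ideal
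$\mathfrak{i}\subset\hat{\mathfrak{n}}_+$ of $\hat{\mathfrak{b}}$ is
{\em combinatorial} if it has finite codimension and contains every root
space which it meets non-trivially. The roots of these root spaces form the
{\em support} of $\mathfrak{i}$. Two combinatorial ideals are
{\em equivalent} if their supports differ by a translation by an integer
multiple of $\delta$. The main result of \cite{BM} counts the equivalence
classes in terms of a recursively defined matrix $\mathbf{C}_n$, a summation
operator $\omega$ and the entrywise scalar product of matrices (all three
are recalled in Subsection~\ref{s3.1}):

\begin{theorem}[Baur--Mazorchuk]\label{tmain}
The combinatorial ideals for $\hat{\mathfrak{sl}}_n$ form exactly
$\mathbf{b}_n:=\mathbf{C}_n\cdot\omega\,\mathbf{C}_n$ equivalence classes.
\end{theorem}

The proof in \cite{BM} passes through a classification valid in all
untwisted types. One first reduces to so-called basic ideals and describes
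these by anti-chains in a finite poset of roots. One then shows that the
order of this poset is the usual order on roots, using highest weight theory
and a type-by-type lemma on decompositions of the highest root. Finally, a
basic ideal is encoded by two Dyck paths, and the comparison of orders is
used to decide which pairs of paths occur. Nilsson \cite{Ni} follows the
same scheme in type $B$.

The aim of this note is to prove Theorem~\ref{tmain} without any of this
root combinatorics. If elements of $\hat{\mathfrak{n}}_+$ are written as
periodic upper triangular $\mathbb{Z}\times\mathbb{Z}$-matrices, then a
combinatorial ideal is again the region above a single staircase, as one
sees by multiplying matrix units. Equivalence is a horizontal shift of the
staircase. Cutting one period of the staircase along a vertical line gives
two Dyck paths, and the two summation bounds in $\omega$ say that the pieces
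fit together at their two ends. From Lie theory we use only the loop
realization of $\hat{\mathfrak{g}}$, and no result of \cite{BM} is assumed.
On the other hand, we say nothing about types other than $A$.

Several ingredients are borrowed. Periodic matrices are a standard model for
loop algebras, see e.g. \cite{Lu}. Periodic staircases are familiar as
Kupisch series of cyclic Nakayama algebras, see \cite[Section~2]{MRS}, and
cylindrical Dyck paths describe ideals of certain path algebras in
\cite{Fo}. Lemma~\ref{lem5} below is the interpretation of $\mathbf{C}_n$
from \cite[Subsection~3.2]{BM}, with the same recursion as its proof, and the
two pieces of our staircase are, up to conventions, the two paths of
\cite[Subsection~3.3]{BM}. Our contribution is to work with the uncut
staircase. This also lets us count the classes without evaluating a multiple
sum, and so gives a short proof of the formula
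\begin{equation}\label{eq1}
\mathbf{b}_n=(n+2)\binom{2n-1}{n}-2^{2n-1}.
\end{equation}
The formula itself is not new. As far as we know, it is due to
Krattenthaler; see \cite[A194460]{OEIS}, and also \cite[A200613]{OEIS} and
\cite{Ni} for his evaluations of related sums.

In Section~\ref{s2} we classify combinatorial ideals by periodic functions.
In Section~\ref{s3} we count these functions, first to prove
Theorem~\ref{tmain} and then to obtain \eqref{eq1}.

\section{Combinatorial ideals for affine $\mathfrak{sl}_n$}\label{s2}

We keep $n\geq 2$ fixed. (For $n=1$ there is no simple Lie algebra, and the
value $\mathbf{b}_1=1$ enters \cite{BM} as a convention.)

\subsection{Periodic matrix units}\label{s2.1}

We use the loop realization of $\hat{\mathfrak{g}}$, see
\cite[Chapter~7]{Ka}. In it, $\hat{\mathfrak{n}}_+$ is the space of traceless
$n\times n$-matrices over $\mathbb{C}[t]$ which are strictly upper triangular
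at $t=0$, and its bracket is the matrix commutator. The matrix $e_{a,b}t^k$,
where $e_{a,b}$ is a matrix unit, has $\hat{\mathfrak{h}}$-weight
$\varepsilon_a-\varepsilon_b+k\delta$.

For integers $i=a+kn$ and $j=b+ln$, where $a,b\in\{1,\dots,n\}$, set
\begin{displaymath}
E_{i,j}:=e_{a,b}\,t^{l-k},\qquad
\alpha_{i,j}:=\varepsilon_a-\varepsilon_b+(l-k)\delta.
\end{displaymath}
Both are unchanged when $n$ is added to both indices. Further,
$\alpha_{i,j}+\alpha_{j,m}=\alpha_{i,m}$ and
$\alpha_{i,j+n}=\alpha_{i,j}+\delta$, while
\begin{equation}\label{eq2}
E_{i,j}E_{j,m}=E_{i,m},\qquad
E_{i,j}E_{j',m}=0\quad\text{if }j\not\equiv j'\pmod n.
\end{equation}
Thus the $E_{i,j}$ with $i<j$ span an associative algebra $N$, and
$\hat{\mathfrak{n}}_+$ is the traceless part of $N$. The positive roots are
the $\alpha_{i,j}$ with $i<j$. They are of two kinds:
\begin{itemize}
\item If $n\nmid j-i$, then $\alpha_{i,j}$ is real and has root space
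$\mathbb{C}E_{i,j}$. It determines $(i,j)$ up to adding a multiple of
$(n,n)$.
\item If $j=i+kn$, then $\alpha_{i,j}=k\delta$ for every $i$. The root space
consists of all $ht^k$, where $h$ is a traceless diagonal complex matrix.
\end{itemize}

\subsection{Supports of ideals}\label{s2.2}

For a set $S$ of positive roots put
$\mathfrak{i}_S:=\bigoplus_{\alpha\in S}\hat{\mathfrak{g}}_\alpha$. Every
ideal of $\hat{\mathfrak{b}}$ is the sum of its
$\hat{\mathfrak{h}}$-weight spaces. Hence the combinatorial ideals are
exactly those $\mathfrak{i}_S$ which are ideals and for which $S$ omits only
finitely many positive roots.

\begin{lemma}\label{lem2}
The space $\mathfrak{i}_S$ is an ideal of $\hat{\mathfrak{b}}$ if and only
if, for all $i<j$,
\begin{equation}\label{eq3}
\alpha_{i,j}\in S\quad\text{implies}\quad
\alpha_{i-1,j}\in S\ \text{ and }\ \alpha_{i,j+1}\in S.
\end{equation}
\end{lemma}

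\begin{proof}
Assume \eqref{eq3}. By \eqref{eq2}, multiplying $E_{i,j}$ on either side by
some $E_{k,l}$ with $k<l$ gives $0$, or $E_{i',j}$ with $i'<i$, or
$E_{i,j'}$ with $j'>j$. So the $E_{i,j}$ with $\alpha_{i,j}\in S$ span a
two-sided ideal of $N$. The traceless part of this ideal is
$\mathfrak{i}_S$. As commutators are traceless, we get
$[\hat{\mathfrak{n}}_+,\mathfrak{i}_S]\subset\mathfrak{i}_S$. Stability under
$\hat{\mathfrak{h}}$ is clear.

Conversely, let $\mathfrak{i}_S$ be an ideal and $\alpha_{i,j}\in S$. For
$x\in\hat{\mathfrak{g}}_{\alpha_{i,j}}$ the commutators $[E_{i-1,i},x]$ and
$[x,E_{j,j+1}]$ lie in $\mathfrak{i}_S$ and have weights $\alpha_{i-1,j}$ and
$\alpha_{i,j+1}$. It suffices to choose $x$ so that both are nonzero. If
$\alpha_{i,j}$ is real, take $x=E_{i,j}$. Then $E_{i-1,i}x=E_{i-1,j}$ is
nonzero in a row where $xE_{i-1,i}$ vanishes, and $xE_{j,j+1}=E_{i,j+1}$ is
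nonzero in a column where $E_{j,j+1}x$ vanishes. If $\alpha_{i,j}=k\delta$,
take $x=ht^k$ with $h$ having pairwise different diagonal entries. This $x$
commutes with no off-diagonal matrix unit.
\end{proof}

\subsection{Classification of combinatorial ideals}\label{s2.3}

Let $\ell\geq 0$ be an integer. A {\em staircase of depth $\ell$} is a weakly
increasing function $f:\mathbb{Z}\to\mathbb{Z}$ such that, for all $i$,
\begin{displaymath}
f(i+n)=f(i)+n\qquad\text{and}\qquad \ell n\leq f(i)-i<(\ell+1)n.
\end{displaymath}
For a staircase $f$ set $S_f:=\{\alpha_{i,j}:j>f(i)\}$.

\begin{proposition}\label{prop3}
\begin{enumerate}[$($a$)$]
\item\label{prop3.1} The map $f\mapsto\mathfrak{i}_{S_f}$ is a bijection from
the set of all staircases to the set of combinatorial ideals.
\item\label{prop3.2} Each equivalence class contains exactly one ideal whose
staircase has depth $0$.
\end{enumerate}
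\end{proposition}

\begin{proof}
Let $f$ be a staircase of depth $\ell$ and $i<j$. Whether $j>f(i)$ depends
only on the root $\alpha_{i,j}$: for real roots this follows from
periodicity, and for $j=i+kn$ the inequality just says $k>\ell$. Therefore
\begin{equation}\label{eq4}
\alpha_{i,j}\in S_f\quad\text{if and only if}\quad j>f(i).
\end{equation}
It follows that $S_f$ determines $f$, omits only finitely many positive
roots, and satisfies \eqref{eq3}, the latter because $f(i-1)\leq f(i)$. By
Lemma~\ref{lem2}, our map is well defined and injective.

Now let $S$ be the support of a combinatorial ideal. It satisfies \eqref{eq3}
and omits finitely many positive roots. So for each $i$ there is a unique
$f(i)\geq i$ such that, for $j>i$, we have $\alpha_{i,j}\in S$ exactly when
$j>f(i)$. From $\alpha_{i+n,j+n}=\alpha_{i,j}$ we get $f(i+n)=f(i)+n$, and
\eqref{eq3} gives $f(i-1)\leq f(i)$. The integer part of $(f(i)-i)/n$ is the
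number of positive imaginary roots $k\delta=\alpha_{i,i+kn}$ outside $S$, so
it does not depend on $i$. Hence $f$ is a staircase and $S=S_f$, which proves
claim \eqref{prop3.1}.

We have $S_{f+n}=S_f+\delta$. Thus, by claim \eqref{prop3.1}, two staircases
give equivalent ideals if and only if they differ by a constant divisible by
$n$. Since adding $n$ raises the depth by one, claim \eqref{prop3.2} follows.
\end{proof}

A staircase is determined by its values at $1,\dots,n$, so we obtain:

\begin{corollary}\label{cor4}
Equivalence classes of combinatorial ideals are in bijection with the set
$\mathcal{F}_n$ of integer sequences $f(1),\dots,f(n)$ such that
\begin{gather}
f(1)\leq\dots\leq f(n),\qquad s\leq f(s)<s+n\quad\text{for all }s,
\label{eq5}\\
f(n)\leq f(1)+n.\label{eq6}
\end{gather}
\end{corollary}

\section{Enumeration of combinatorial ideals}\label{s3}

\subsection{The matrices $\mathbf{C}_n$}\label{s3.1}

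We recall the notation of \cite{BM}. For $n\times n$-matrices $A=(a_{i,j})$
and $B=(b_{i,j})$ put $A\cdot B:=\sum_{i,j}a_{i,j}b_{i,j}$ and
\begin{displaymath}
(\tau A)_{i,j}:=\sum_{k=i-1}^n a_{k,j},\qquad
(\omega A)_{i,j}:=\sum_{k=n-i}^n\ \sum_{m=n-j}^n a_{k,m},
\end{displaymath}
where entries with an index $0$ are read as zero. The matrices
$\mathbf{C}_n=(\mathbf{c}^{(n)}_{i,j})$ are defined by $\mathbf{C}_1=(1)$ and
the block diagonal recursion $\mathbf{C}_{n}=(\tau\,\mathbf{C}_{n-1})\oplus(1)$.

For $n\geq 1$ let $\mathcal{P}_n$ be the set of integer sequences
$p(1)\leq\dots\leq p(n)$ with $s\leq p(s)\leq n$ for all $s$ (a usual encoding
of Dyck paths). We say that $p$ has {\em type} $(i,j)$ if $p(1)=i$ and
exactly $j$ terms of $p$ are equal to $n$.

\begin{lemma}\label{lem5}
The set $\mathcal{P}_n$ has exactly $\mathbf{c}^{(n)}_{i,j}$ elements of type
$(i,j)$.
\end{lemma}

\begin{proof}
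We use induction on $n$. Each of the conditions $i=n$ and $j=n$ holds only for
$p=(n,\dots,n)$. This accounts for the last row and column of $\mathbf{C}_n$,
and for the case $n=1$. Let $i,j<n$. Deleting $p(1)$ and subtracting $1$ from
the remaining terms is a bijection from the elements of type $(i,j)$ in
$\mathcal{P}_n$ to the elements of $\mathcal{P}_{n-1}$ of type $(k,j)$ for some
$k\geq i-1$. There are
$(\tau\,\mathbf{C}_{n-1})_{i,j}=\mathbf{c}^{(n)}_{i,j}$ of the latter.
\end{proof}

\subsection{Proof of Theorem~\ref{tmain}}\label{s3.2}

Write $\bar{s}:=n+1-s$. Given a sequence $f$ satisfying \eqref{eq5}, we cut it
at the value $n$ (see Figure~\ref{fig1}) by setting
\begin{equation}\label{eq7}
p(s):=\min\{f(s),n\},\qquad q(\bar{s}):=\min\{2n-f(s),n\}.
\end{equation}
Since $f(s)\geq s$ and $2n-f(s)\geq\bar{s}$, both $p$ and $q$ lie in
$\mathcal{P}_n$. Moreover,
\begin{equation}\label{eq8}
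\text{for every $s$ we have $p(s)=n$ or $q(\bar{s})=n$,}
\end{equation}
and $f(s)=p(s)+n-q(\bar{s})$. Conversely, for any $p,q\in\mathcal{P}_n$ the last
formula defines a weakly increasing sequence with $s\leq f(s)\leq 2n-\bar{s}<s+n$.
If \eqref{eq8} holds, then \eqref{eq7} applied to this sequence returns $p$ and
$q$. So \eqref{eq7} is a bijection from the sequences satisfying \eqref{eq5} to
the pairs satisfying \eqref{eq8}.

Let $p$ have type $(i,j)$ and $q$ have type $(k,m)$. Then $p(s)=n$ for the last
$j$ values of $s$, and $q(\bar{s})=n$ for the first $m$ values of $s$. Hence
\eqref{eq8} means $m\geq n-j$. Further, $f(1)\leq n\leq f(n)$ gives $i=f(1)$ and
$k=2n-f(n)$. Hence \eqref{eq6} means $k\geq n-i$. By Lemma~\ref{lem5},
\begin{displaymath}
|\mathcal{F}_n|=\sum_{i,j=1}^n\mathbf{c}^{(n)}_{i,j}
\sum_{k=n-i}^n\ \sum_{m=n-j}^n\mathbf{c}^{(n)}_{k,m}
=\mathbf{C}_n\cdot\omega\,\mathbf{C}_n,
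\end{displaymath}
and the theorem follows from Corollary~\ref{cor4}.\qed

\begin{figure}[ht]
\begin{displaymath}
\begin{array}{cccc|cccc}
\cdot&\circ&\circ&\ast&\ast&\ast&\ast&\ast\\
&\cdot&\circ&\ast&\ast&\ast&\ast&\ast\\
&&\cdot&\circ&\circ&\ast&\ast&\ast\\
&&&\cdot&\circ&\circ&\circ&\ast
\end{array}
\end{displaymath}
\caption{The staircase $f=(3,3,5,7)$ for $n=4$. Position $(i,j)$, $i<j$, is
marked $\ast$ if $\alpha_{i,j}\in S_f$ and $\circ$ otherwise. The cut gives
$p=(3,3,4,4)$ on the left and $q=(1,3,4,4)$ on the right.}\label{fig1}
\end{figure}

\begin{remark}\label{rem6}
{\rm
Put $a_s=f(s)-s+1$. Then $\mathcal{F}_n$ becomes the set of sequences
$(a_s)_{s\in\mathbb{Z}/n\mathbb{Z}}$ in $\{1,\dots,n\}$ with $a_{s+1}\geq a_s-1$.
Hence $\mathbf{b}_n=\mathrm{tr}(T^n)$, where $T$ is the $n\times n$-matrix with
$T_{i,k}=1$ for $k\geq i-1$ and $T_{i,k}=0$ otherwise. Note that $\tau$ is
left multiplication by this same matrix $T$.
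}
\end{remark}

\subsection{The closed formula}\label{s3.3}

This subsection is not needed for Theorem~\ref{tmain}. We count the staircases
of depth $0$ a second time, now without cutting them.

\begin{corollary}\label{cor7}
We have $\mathbf{b}_n=(n+2)\binom{2n-1}{n}-2^{2n-1}$.
\end{corollary}

\begin{proof}
Let $\mathcal{G}$ be the set of weakly increasing $g:\mathbb{Z}\to\mathbb{Z}$
with $g(0)=0$ and $g(s+n)=g(s)+n$. Such a $g$ is given by the values
$0\leq g(1)\leq\dots\leq g(n-1)\leq n$. Equivalently, it is given by the path
from $(0,0)$ to $(n-1,n)$ with unit north and east steps whose $s$-th east step
starts at $(s-1,g(s))$. Thus $|\mathcal{G}|=\binom{2n-1}{n}$. Set
\begin{displaymath}
u(g):=\max_s\,(g(s)-s),\qquad v(g):=\max_s\,(s-g(s)).
\end{displaymath}
For $s<s'<s+n$ we have $0\leq g(s')-g(s)\leq n$. So any two values of $g(s)-s$
differ by less than $n$, that is, $u(g)+v(g)<n$.

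Each staircase of depth $0$ is uniquely of the form $g+c$ with
$g\in\mathcal{G}$ and $c\in\mathbb{Z}$, and the permitted constants are
$v(g)\leq c<n-u(g)$. The involution of $\mathcal{G}$ which replaces $g(s)$ by
$-g(-s)$ interchanges $u$ and $v$. Therefore
\begin{displaymath}
\mathbf{b}_n=\sum_{g\in\mathcal{G}}\big(n-u(g)-v(g)\big)
=n\binom{2n-1}{n}-2\sum_{g\in\mathcal{G}}u(g).
\end{displaymath}
For $r\geq 1$ we have $u(g)\geq r$ if and only if the path of $g$ meets the line
$y=x+r+1$; note that both endpoints lie strictly below this line. We apply the
classical reflection principle. Reflecting the part before the first meeting
point identifies such paths with all paths from $(-r-1,r+1)$ to $(n-1,n)$, and
there are $\binom{2n-1}{n+r}$ of these. As $u(g)\geq 0$, we get
\begin{displaymath}
\sum_{g\in\mathcal{G}}u(g)=\sum_{r\geq 1}\binom{2n-1}{n+r}
=2^{2n-2}-\binom{2n-1}{n},
\end{displaymath}
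and the claim follows.
\end{proof}

For $n=2,\dots,6$ this gives $4,\,18,\,82,\,370,\,1648$, in agreement with the
values listed in \cite{BM}.

\end{document}
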